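\documentclass[fontsize=12pt,a4paper,headings=normal,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Ginzburg--Landau vortices\\ on surfaces of revolution:\\ short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We revisit the three theorems of Dai and Lappicy on $m$-armed solutions of the Ginzburg--Landau equation on surfaces of revolution. First, we give short proofs of the existence of global branches of equilibria and of spiral waves, on every surface that they consider. Second, on convex surfaces, including the disk and the sphere, we obtain the exact bifurcation diagram, the Morse indices and the global attractor. Third, we show that these last conclusions are false in their original generality, since they fail on a dumbbell. Hyperbolicity follows by differentiating the quotient of two solutions, and heteroclinic orbits follow from the Borsuk--Ulam theorem.
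\end{abstract}

\section{Introduction}

The subject of this paper is the Ginzburg--Landau equation
\begin{equation}\label{gl}
\Psi_t=\Delta_{\M}\Psi+\lambda\,(1-|\Psi|^2)\,\Psi
\end{equation}
for a complex field $\Psi$ on a compact surface of revolution $\M$, with $\lambda>0$.

Dai and Lappicy \cite{DL} stated three theorems on \eqref{gl}, concerning the bifurcation diagram of vortex equilibria, spiral waves, and the global attractor. They deduce all three from one lemma, according to which every nontrivial vortex equilibrium is hyperbolic. Our aim is a simpler proof. This aim cannot be met at full strength: \emph{the lemma, the exact count of equilibria and the description of the attractor are false on some of the surfaces allowed in} \cite{DL}. We prove the existence statements on all those surfaces and the remaining statements on the convex ones, and we give a counterexample.

For the physical background we refer to \cite{AK}. Spiral waves were constructed on the plane in \cite{Gr,Hag,KH} and on disks with Neumann conditions in \cite{Ts}. Dai \cite{Da} introduced the present setting and treated the branch of positive amplitudes. The model for the attractor is the Chafee--Infante problem \cite{CI,He}. The general theory of such attractors is developed in \cite{BF,FR}, and for singular coefficients in \cite{La}.

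We keep the setting of \cite{DL}. The surface
\[
\M=\{(a(s)\cos\varphi,\,a(s)\sin\varphi,\,\tilde a(s)):\ s\in[0,s_*],\ \varphi\in S^1\}
\]
is of class $C^{2,\nu}$, and $s$ is arc length. Here $a(0)=0$, $a'(0)=1$, and $a>0$ on $(0,s_*)$. If $\partial\M$ is empty, then $a(s)=a(s_*-s)$ is assumed. Fix an integer $m\ge1$. For $\Psi=u(t,s)e^{im\varphi}$ with real amplitude $u$, equation \eqref{gl} becomes
\begin{equation}\label{pde}
u_t=\Delta_m u+\lambda(1-u^2)u,\qquad \Delta_m u:=u''+\frac{a'}{a}u'-\frac{m^2}{a^2}u .
\end{equation}
If $\partial\M$ is nonempty, we impose the Robin condition
\begin{equation}\label{robin}
\alpha_1u(s_*)+\alpha_2u'(s_*)=0,\qquad \alpha_1,\alpha_2\ge0,\quad \alpha_1+\alpha_2>0 .
\end{equation}
The \emph{vortices} are the points where $a=0$. A \emph{vortex equilibrium} is a bounded solution of
\begin{equation}\label{ode}
\Delta_m u+\lambda(1-u^2)u=0
\end{equation}
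that satisfies the boundary condition. Let $0<\lambda_0<\lambda_1<\dots$ be the eigenvalues of $-\Delta_m$.

We call $\M$ \emph{convex} if its Gauss curvature and the geodesic curvature of its boundary are nonnegative, that is,
\begin{equation}\label{convex}
a''\le0,\qquad\text{and}\qquad a'(s_*)\ge0\ \text{ if $\partial\M$ is nonempty}.
\end{equation}
The two main examples of \cite{DL}, the disk $a(s)=s$ and the sphere $a(s)=\sin s$, are convex. Let $\mathcal C_j$ be the set of pairs $(\lambda,u)$ such that $u$ is a nontrivial equilibrium with exactly $j$ zeros in $(0,s_*)$. Theorems \ref{thm:bif}--\ref{thm:att} carry the same numbers as their counterparts in \cite{DL}.

\begin{theorem}\label{thm:bif}\emph{\textbf{Global Branches.}}
\begin{itemize}
\item[(i)] On every surface $\M$, the connected component of $(\lambda_j,0)$ in $\mathcal C_j\cup\{(\lambda_j,0)\}$ projects onto $[\lambda_j,\infty)$. Hence there are at least $2k+2$ nontrivial equilibria for $\lambda>\lambda_k$.
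\item[(ii)] If $\M$ is convex, or if $j=0$, then $\mathcal C_j$ consists of two smooth curves $u_j^+$ and $u_j^-=-u_j^+$. They are parametrized by $\lambda\in(\lambda_j,\infty)$ and tend to zero as $\lambda\searrow\lambda_j$. Hence a convex surface has exactly $2k+2$ nontrivial equilibria for $\lambda\in(\lambda_k,\lambda_{k+1}]$.
\end{itemize}
\end{theorem}

We take $u_j^+$ to be positive near $s=0$. The second result concerns the complex equation
\begin{equation}\label{cgl}
\Psi_t=(1+i\eta)\Delta_\M\Psi+\lambda\,(1-|\Psi|^2-i\beta|\Psi|^2)\,\Psi,\qquad \eta,\beta\in\R,
\end{equation}
and its solutions of the form
\begin{equation}\label{ansatz}
\Psi=e^{-i\lambda\Omega t}\,u(s)\,e^{im\varphi},\qquad \Omega\in\R,\quad u(s)\in\mathbb C .
\end{equation}
Such a solution is a \emph{spiral wave} if the argument of $u$ is not piecewise constant. It is \emph{frozen} if $\Omega=0$, and rotates otherwise.

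\begin{theorem}\label{thm:spi}\emph{\textbf{Spiral Waves.}}
For every surface $\M$ and every $\lambda>\lambda_k$ there is an $\epsilon>0$ with the following property. If $|\eta|,|\beta|<\epsilon$, then \eqref{cgl} has $k+1$ nontrivial solutions \eqref{ansatz}, no two of which differ by a constant phase. They are spiral waves exactly when $\eta\ne\beta$, and
\begin{equation}\label{freq}
\Omega=(1-\rho)\,\eta+\rho\,\beta,\qquad \rho:=\frac{\int|u|^4a\dd s}{\int|u|^2a\dd s}\in(0,1).
\end{equation}
If $\M$ is convex, each of them depends smoothly on $(\eta,\beta)$ and is frozen precisely along a smooth decreasing curve through the origin.
\end{theorem}

The third result describes the global attractor $\mathcal A_m$ of \eqref{pde}. An equilibrium $u$ is \emph{hyperbolic} if zero is not an eigenvalue of
\[
\mathcal L_u:=\Delta_m+\lambda(1-3u^2).
\]
Its \emph{Morse index} $i(u)$ counts the positive eigenvalues. Let $z$ count sign changes in $(0,s_*)$, and let $d(u):=\lim_{s\to0}u(s)/s^m$ be the shooting parameter. Two equilibria $u_-,u_+$ are \emph{adjacent} if no equilibrium $u_*$ with $d(u_*)$ strictly between $d(u_-)$ and $d(u_+)$ satisfies $z(u_--u_*)=z(u_--u_+)=z(u_+-u_*)$.

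\begin{theorem}\label{thm:att}\emph{\textbf{Global Attractor.}}
Let $\M$ be convex and $\lambda\in(\lambda_k,\lambda_{k+1})$. Then all equilibria are hyperbolic, with $i(u_j^\pm)=j$ and $i(0)=k+1$. For $\iota,\iota'\in\{+,-\}$, a heteroclinic orbit from $u_j^\iota$ to $u_\ell^{\iota'}$ exists if and only if $j>\ell$, and every such pair is adjacent. There is also a heteroclinic orbit from $0$ to each $u_j^\pm$. The attractor $\mathcal A_m$ consists of the equilibria and all orbits of these two kinds, so it has the Chafee--Infante connection graph.
\end{theorem}

Thus on convex surfaces we recover the three theorems of \cite{DL}, for all $m$ and all Robin conditions. Convexity cannot be omitted from Theorem \ref{thm:bif}(ii) or Theorem \ref{thm:att}.

\begin{theorem}\label{thm:cex}\emph{\textbf{Counterexample.}}
Let $m\ge1$ and $m(m+1)<\lambda<(m+1)(m+2)$. There is a smooth, closed, reflection symmetric surface of revolution with $\lambda_1<\lambda<\lambda_2$ such that
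\begin{itemize}
\item[(i)] the curve bifurcating from $(\lambda_1,0)$ reaches, at $\lambda$, an equilibrium with one zero and Morse index $0$;
\item[(ii)] this curve contains a nontrivial equilibrium that is not hyperbolic;
\item[(iii)] there are at least six nontrivial equilibria at $\lambda$.
\end{itemize}
\end{theorem}

This contradicts Lemma 2.1 and Theorem 1.3 of \cite{DL}, and the completeness of the diagram in its Theorem 1.1. A gap occurs in the proof of \cite[Lemma 3.5]{DL}. An integral inequality with lower limit $\tau_2$ is claimed there only for $\tau\ge\tau_2+\epsilon$, with a constant that blows up as $\epsilon\to0$, so Gr\"onwall's lemma does not apply. The gap also affects the disk and the sphere, for which we know of no other proof. On nonconvex surfaces we do not decide whether every branch contains a curve parametrized by all $\lambda>\lambda_j$, or whether the frozen parameters form a curve.

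The argument of \cite{DL} constructs shooting manifolds, studies their angle, radius and transversality, and then invokes the theory of \cite{FR,La}, which rests on parabolic nodal properties and the Conley index. We replace this by two observations.
\begin{itemize}
\item[(1)] If $u$ and $f>0$ solve \eqref{ode}, then $\xi=(u/f)'$ satisfies $\mathcal L_u\xi=P\xi$, where $P$ does not depend on $u$. On a convex surface the maximum principle gives $P>0$ for a suitable $f$. Each zero of $u$ then yields one unstable direction.
\item[(2)] Once the number of equilibria is known, the Borsuk--Ulam theorem yields all heteroclinic connections at once.
\end{itemize}

These observations build on earlier ideas. Division by a positive solution is familiar from \cite{LM}. Derivatives of a solution serve as test functions on convex domains in \cite{CH,Ma}, and on surfaces in \cite{RW,BPT}; see \cite{AG} for Morse indices of nodal radial solutions. Brunovsk\'y and Fiedler \cite{BF} found connecting orbits by applying the Borsuk--Ulam theorem to a map built from the zero number. Our map uses instead the time spent near each equilibrium, in the spirit of Mischaikow's semiconjugacy \cite{Mi}. The case $j=0$ and the identity \eqref{freq} are in \cite{Da}, and continuation by hyperbolicity is the scheme of \cite{Da,DL}. That thin necks create stable states and secondary bifurcations is classical for other equations \cite{Ma,HR}.

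Section \ref{sec:proofs} derives Theorems \ref{thm:bif}--\ref{thm:att}, taking a hyperbolicity lemma for granted. Section \ref{sec:hyp} proves that lemma and then Theorem \ref{thm:cex}. No result of \cite{Da,DL} is used.

\section{Proofs of the Theorems}\label{sec:proofs}

Convexity enters only through the next lemma, whose proof is in Section \ref{sec:hyp}.

\begin{lemma}\label{lem:hyp}\emph{\textbf{Hyperbolicity.}}
Let $(\lambda,u)\in\mathcal C_j$. If $\M$ is convex, or if $j=0$, then $u$ is hyperbolic and $i(u)=j$.
\end{lemma}

We work in the form domain $X$ of $-\Delta_m$, with norm and energy
\begin{align*}
\|u\|^2&=\int_0^{s_*}\Big(u'^2+\frac{m^2}{a^2}u^2\Big)a\dd s+\frac{\alpha_1}{\alpha_2}\,a(s_*)u(s_*)^2,\\
E(u)&=\frac12\|u\|^2-\lambda\int_0^{s_*}\Big(\frac{u^2}2-\frac{u^4}4\Big)a\dd s .
\end{align*}
The boundary term is omitted if $\partial\M$ is empty, and is replaced by the constraint $u(s_*)=0$ if $\alpha_2=0$. The space $X$ embeds compactly in $L^2(a\dd s)$. Its elements vanish at the vortices, and integrating $(u^2)'$ gives $m\sup u^2\le\|u\|^2$. At an equilibrium, $E(u)=-\frac\lambda4\int u^4a\dd s$. We need three standard facts.

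\textbf{(a) Sturm--Liouville theory.} For real $q\in C[0,s_*]$ the operator $-\Delta_m+q$ has simple eigenvalues $\Lambda_0(q)<\Lambda_1(q)<\dots\to\infty$, and the $j$-th eigenfunction has exactly $j$ zeros in $(0,s_*)$; see \cite[Section 14]{We}. By the min-max principle, $\Lambda_j$ is continuous in $q$, and it increases strictly when $q$ increases strictly almost everywhere. A nontrivial equilibrium $u$ is an eigenfunction for $q=\lambda u^2$, so
\begin{equation}\label{nodal}
(\lambda,u)\in\mathcal C_j\quad\Longleftrightarrow\quad\Lambda_j(\lambda u^2)=\lambda .
\end{equation}
If $\partial\M$ is empty, the eigenfunctions of $-\Delta_m$ are alternately even and odd about $s_*/2$. Thus $\lambda_0,\lambda_2,\dots$ are the Neumann eigenvalues of the half surface $s\le s_*/2$, and $\lambda_1,\lambda_3,\dots$ are its Dirichlet eigenvalues.

\textbf{(b) Expansion at a vortex.} Define $r(s)$ by $ar'=r$ and $r/s\to1$ as $s\to0$. Let $q$ be bounded and continuous. For $u=r^mw$ the equation $\Delta_mu=qu$ reads $(ar^{2m}w')'=ar^{2m}qw$. For each $d$ it is solved by the unique solution of the Volterra equation
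\[
w(s)=d+\frac1{2m}\int_0^s\Big(1-\frac{r(\sigma)^{2m}}{r(s)^{2m}}\Big)\,q\,w\,a\dd\sigma ,
\]
whose kernel is bounded. This gives
\begin{equation}\label{expand}
u=d\,r^m\,(1+O(s^2)),\qquad au'=m\,d\,r^m\,(1+O(s^2)),
\end{equation}
with constants depending only on $\M$ and $\sup|q|$. By reduction of order all other solutions grow like $s^{-m}$, so every bounded solution has this form. The same construction applies to a bounded coefficient $q=q(u)$ such that $q(u)u$ is globally Lipschitz. The solution depends continuously on $d$ and $q$, and smoothly on parameters where the equation is smooth.

\textbf{(c) Every equilibrium satisfies $|u|<1$.} After a change of sign, let $\max|u|=u(s_0)>0$. Then $u'(s_0)=0$; if $s_0=s_*$, this follows from $u'(s_*)\ge0$ and \eqref{robin}. Hence $u''(s_0)\le0$, and \eqref{ode} gives $\lambda(1-u^2)\ge m^2/a^2>0$ at $s_0$.

\subsection{Global branches of vortex equilibria}

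We prove Theorem \ref{thm:bif}. Equilibria are the zeros in $X$ of
\[
F(\lambda,u):=u-\lambda(-\Delta_m)^{-1}(u-u^3),
\]
a smooth compact perturbation of the identity. Let $\mathcal S\subset\R\times X$ be the closure of the set of its nontrivial zeros. Two classical theorems apply at the simple eigenvalue $\lambda_j$. By \cite{CR}, near $(\lambda_j,0)$ the set $\mathcal S$ is an arc with that point in its interior. By \cite{Ra}, the component of $(\lambda_j,0)$ in $\mathcal S$ is unbounded or contains another point $(\lambda,0)$.

By \eqref{nodal} and (a), the sets $\mathcal S_j:=\mathcal C_j\cup\{(\lambda_j,0)\}$ are closed and pairwise disjoint, and $\lambda>\lambda_j$ on $\mathcal C_j$. In particular they form a locally finite family. By (c) and $F=0$, each is compact over compact intervals of $\lambda$. So the component of $(\lambda_j,0)$ lies in $\mathcal S_j$, is unbounded, and projects onto $[\lambda_j,\infty)$. Together with the symmetry $u\mapsto-u$, this proves (i).

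Under the hypothesis of (ii), Lemma \ref{lem:hyp} shows that $D_uF$ is invertible along $\mathcal C_j$. The projection $\mathcal C_j\to(\lambda_j,\infty)$ is then a proper local diffeomorphism, hence a finite covering. So $\mathcal C_j$ is a disjoint union of finitely many smooth graphs over $(\lambda_j,\infty)$. By compactness each graph tends to $(\lambda_j,0)$ as $\lambda\searrow\lambda_j$. Since $\mathcal S_j$ is an arc near that point, there are exactly two graphs. The sign of $d(u)$ is constant on each, so $u\mapsto-u$ exchanges them. \qed

\subsection{Spiral waves}

We prove Theorem \ref{thm:spi}. We may assume that $\partial\M$ is nonempty. Otherwise we solve the Neumann and Dirichlet problems on the half surface and reflect evenly and oddly; by (a) this gives the required number of solutions. The half of a convex surface is convex.

Insert \eqref{ansatz} in \eqref{cgl} and replace $|u|^2$ by $n(u):=\min\{|u|^2,1\}$:
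\begin{equation}\label{trunc}
(1+i\eta)\Delta_mu+\lambda\big(1+i\Omega-(1+i\beta)\,n(u)\big)u=0 .
\end{equation}
For $d>0$ let $u$ be the solution on $[0,s_*]$ given by (b). The function $J:=a\operatorname{Im}(\bar uu')$ satisfies
\begin{equation}\label{current}
J(0)=0,\qquad J'=\frac{\lambda a|u|^2}{1+\eta^2}\,\big((\beta-\eta)\,n(u)-(\Omega-\eta)\big).
\end{equation}
For some $\theta_*\in[\pi/2,\pi]$, condition \eqref{robin} is the vanishing of the numerator of
\[
R:=\frac{u\cos\theta_*-au'\sin\theta_*}{u\sin\theta_*+au'\cos\theta_*}\bigg|_{s=s_*}.
\]
If $D$ denotes the denominator, then $\operatorname{Im}R=-J(s_*)/|D|^2$.

\emph{Step 1: the real equation.} Let $\eta=\beta=\Omega=0$. Let $\theta(s)$ be the continuous argument of $au'+iu$ that starts in $(0,\pi/2)$. Then $R=\tan\Theta(d)$, where $\Theta(d):=\theta(s_*)-\theta_*$.

As $d\to0$, the function $u/d$ tends to a solution of $\Delta_my+\lambda y=0$. Since $\lambda>\lambda_k$, Sturm comparison gives $\Theta(d)>k\pi$ for small $d$. For large $d$, \eqref{expand} shows that $u$ increases until it exceeds $1$. From then on $(au')'=m^2u/a>0$, so $u$ and $u'$ stay positive and $\Theta(d)<0$. Hence there are $\kappa\in(0,\pi/2)$ and disjoint compact intervals $I_0,\dots,I_k\subset(0,\infty)$ such that $\Theta$ maps $I_j$ onto $[j\pi-\kappa,j\pi+\kappa]$, endpoints to endpoints.

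\emph{Step 2: perturbation.} Keep $\eta=\beta=0$ and let $(d,\Omega)\in I_j\times[-\Omega_0,\Omega_0]$. For small $\Omega_0>0$ we have $D\ne0$ on this rectangle, and $\operatorname{Re}R$ has opposite strict signs on the two sides $d\in\partial I_j$. By \eqref{current},
\begin{equation}\label{imR}
\operatorname{Im}R=\frac{\lambda\Omega}{|D|^2}\int_0^{s_*}|u|^2a\dd s
\end{equation}
has opposite strict signs on the other two sides. These properties persist for small $(\eta,\beta)$. By the Poincar\'e--Miranda theorem \cite{Ku}, a continuous map with such signs has a zero in the rectangle.

As $(\eta,\beta)\to0$, these zeros accumulate only at zeros for $\eta=\beta=0$. The latter have $\Omega=0$ by \eqref{imR}, so $u$ is real and the argument of (c) gives $|u|<1$. Thus the truncation is inactive for small $\epsilon$. The $k+1$ solutions have different values $d>0$, so no two differ by a constant phase.

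\emph{Step 3: the patterns.} Integrating \eqref{current} with $J(s_*)=0$ gives \eqref{freq}. If $\eta=\beta$, then $\Omega=\eta$, so \eqref{trunc} reduces to \eqref{ode} and $u$ is real. If $\eta\ne\beta$, the last factor in \eqref{current} equals $(\beta-\eta)(|u|^2-\rho)$. Then $J\neq0$ for small $s>0$, and the argument of $u$ is strictly monotone there.

Let $\M$ be convex, and consider a zero of $R$ for $\eta=\beta=0$. There $\partial_dR$ is real. It is nonzero by Lemma \ref{lem:hyp}, since otherwise $\partial_du\in\ker\mathcal L_u$. Also $\partial_\Omega\operatorname{Im}R>0$ by \eqref{imR}. By the implicit function theorem, $(d,\Omega)$ is a smooth function of $(\eta,\beta)$. By \eqref{freq} the gradient of $\Omega$ at the origin is $(1-\rho,\rho)$. Both entries are positive, which yields the curve of frozen solutions. \qed

\subsection{The global attractor}

We prove Theorem \ref{thm:att}, using the following standard properties of gradient parabolic equations; see \cite[Chapters 3 and 4]{He} and \cite[Section 3.8]{Hal}. Equation \eqref{pde} generates an odd continuous semiflow $\Phi_t$ on $X$, and $E$ decreases strictly along nonconstant orbits. The forward orbit of a compact set has compact closure. The attractor $\mathcal A_m$ is the union of the bounded solutions defined for all $t\in\R$. If there are finitely many equilibria, every solution converges to one as $t\to\infty$, and every solution in $\mathcal A_m$ also does so as $t\to-\infty$. The attractor is compact in the spaces $H^{2\gamma}$, $1/2<\gamma<1$, used in \cite{DL}, so heteroclinic orbits converge in those norms too.

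The next lemma holds on every surface.

\begin{lemma}\label{lem:conn}\emph{\textbf{Connections.}}
Let $\lambda>\lambda_k$, and suppose that there are exactly $2k+2$ nontrivial equilibria $\pm e_0,\dots,\pm e_k$. Then any two equilibria $p_-\ne\pm p_+$, one of which may be $0$, are joined by a heteroclinic orbit in one of the two directions.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $V$ be the span of the first $k+1$ eigenfunctions of $-\Delta_m$. Since $\lambda>\lambda_k$, there is a closed ball about $0$ in $V$ on which $E<0$ except at the center. Let $\mathcal K$ be the compact closure of its forward orbit. We write $B_\delta(p)$ for open balls in $X$.

\emph{Step 1: limits of orbits.} Let $p_-\ne p_+$ be any equilibria. Suppose that $x_n\in\mathcal K$ and $t_n\ge0$ satisfy $x_n\to p_-$ and $\Phi_{t_n}x_n\to p_+$. We claim that there is a heteroclinic orbit from $p_-$ to an equilibrium $p_*$ with
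\begin{equation}\label{drop}
E(p_-)>E(p_*)\ge E(p_+),
\end{equation}
and that every neighborhood of $p_*$ is visited by the orbits of infinitely many $x_n$.

Fix a closed ball about $p_-$ containing no other equilibrium. Let $\sigma_n<t_n$ be the first time at which the orbit of $x_n$ reaches its boundary. Since $p_-$ is an equilibrium, $\sigma_n\to\infty$. By compactness, a subsequence of $\Phi_{\sigma_n+t}x_n$ converges, locally uniformly in $t\in\R$, to a solution $U(t)\in\mathcal K$. It lies in the ball for $t\le0$ and on its boundary for $t=0$. So it is a heteroclinic orbit from $p_-$ to some $p_*$ of smaller energy. Along a further subsequence, either $t_n-\sigma_n\to\infty$, and then $E(U(t))\ge E(p_+)$ for all $t$, or $t_n-\sigma_n$ converges, and then $U$ reaches $p_+$. The claim follows.

Since $E(e_i)=E(-e_i)$, inequality \eqref{drop} yields a $\delta>0$ such that no orbit in $\mathcal K$ visits both $B_\delta(e_i)$ and $B_\delta(-e_i)$, for any $i$.

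\emph{Step 2: prescribing the visits.} Choose radii $\delta_0,\dots,\delta_k\in(0,\delta]$ and a small sphere $\Sigma\cong S^k$ about $0$ in $V$. Define $T:\Sigma\to\R^{k+1}$ by
\[
T_i(x):=\int_0^\infty e^{-t}\Big[\big(\delta_i-\|\Phi_tx-e_i\|\big)_+-\big(\delta_i-\|\Phi_tx+e_i\|\big)_+\Big]\dd t .
\]
This map is continuous and odd. The number $T_i(x)$ is positive if the orbit of $x$ visits $B_{\delta_i}(e_i)$, negative if it visits $B_{\delta_i}(-e_i)$, and zero otherwise. Since $E(x)<0$, the orbit converges to a nontrivial equilibrium, so $T(x)\ne0$.

The odd map $T/|T|:\Sigma\to S^k$ is onto. Indeed, if it omitted a point, it would omit the antipode too. Projection would then give an odd continuous map $S^k\to S^{k-1}$, which the Borsuk--Ulam theorem forbids. Thus $T$ realizes every nonzero pattern of signs.

\emph{Step 3: conclusion.} Let $p_-\ne\pm p_+$ and let $n$ be large. Give $\Sigma$ the radius $1/n$. Put $\delta_i=1/n$ if $e_i$ or $-e_i$ belongs to $\{p_-,p_+\}$, and $\delta_i=\delta$ otherwise. By Step 2 and the choice of $\delta$, some orbit from $\Sigma$ comes within $1/n$ of both $p_-$ and $p_+$, and avoids $B_\delta(e)$ for every equilibrium $e\notin\{0,p_-,p_+\}$. After passing to a subsequence and possibly exchanging the names, it visits $p_-$ first. Step 1 gives a heteroclinic orbit from $p_-$ to some $p_*\in\{0,p_-,p_+\}$. Since $E(p_*)<E(p_-)\le0$, we have $p_*=p_+$.
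\end{proof}

Now let $\M$ be convex. Hyperbolicity and the Morse indices follow from Lemma \ref{lem:hyp} and from $\mathcal L_0=\Delta_m+\lambda$. By Theorem \ref{thm:bif}(ii), Lemma \ref{lem:conn} applies for every $\lambda>\lambda_0$. We claim that, for $j>\ell$ and all $\lambda>\lambda_j$,
\begin{equation}\label{order}
E(u_j^\pm)>E(u_\ell^\pm),\qquad 0<d(u_j^+)<d(u_\ell^+),\qquad z(u_j^\iota-u_\ell^{\iota'})=\ell .
\end{equation}
Indeed, the two energies never coincide, by Lemma \ref{lem:conn}. Neither do the two values of $d$, because $d$ determines the solution. The difference of $u=u_j^\iota$ and $\tilde u=u_\ell^{\iota'}$ is an eigenfunction with eigenvalue $\lambda$ for the potential $q=\lambda(u^2+u\tilde u+\tilde u^2)$. By (a), its zero number is constant for $\lambda\in[\lambda_j,\infty)$. By continuity, all three comparisons can therefore be read off at $\lambda=\lambda_j$, where $u_j^\pm=0$. This proves \eqref{order}.

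The first relation in \eqref{order}, together with $E(u_j^\pm)<E(0)$, fixes the direction of every connection in Lemma \ref{lem:conn} and excludes all others.

It remains to check adjacency for $j>\ell$. Let $u_*$ be a third equilibrium with $z(u_j^\iota-u_*)=z(u_j^\iota-u_\ell^{\iota'})=\ell$. The left side equals $j$ for $u_*=0$ and $\min\{i,j\}$ for $u_*=u_i^\pm$. So $u_*=-u_\ell^{\iota'}$, and by \eqref{order} its shooting parameter does not lie between those of $u_j^\iota$ and $u_\ell^{\iota'}$. \qed

\section{Hyperbolicity and Its Failure}\label{sec:hyp}

We first show that a positive solution on a convex surface is log-concave. Dividing by it proves Lemma \ref{lem:hyp}. We then turn to the dumbbell. Throughout, $g:=a'/a$. For a positive solution $f$ of \eqref{ode} we write $h:=f'/f$, so that
\begin{equation}\label{riccati}
h'+h^2+gh-\frac{m^2}{a^2}+\lambda(1-f^2)=0 .
\end{equation}

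\subsection{Monotonicity of the logarithmic derivative}

The solution in the next lemma satisfies the Neumann condition, whatever $\alpha_1,\alpha_2$ are.

\begin{lemma}\label{lem:mono}\emph{\textbf{Log-concavity.}}
Let $\M$ be convex and $\lambda>\lambda_0$. Then \eqref{ode} has a solution with $0<f<1$ and $h'<0$ away from the vortices, and with $f'(s_*)=0$ if $\partial\M$ is nonempty.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Put $s_\circ:=s_*/2$ if $\partial\M$ is empty, and $s_\circ:=s_*$ otherwise. Then $a'\ge0$ on $[0,s_\circ]$. Minimize the energy of the Neumann problem on $[0,s_\circ]$. The first eigenvalue of this problem is at most $\lambda_0<\lambda$, so the minimum is negative. The absolute value $f$ of a minimizer solves \eqref{ode} with $f'(s_\circ)=0$. By ODE uniqueness and (c), $0<f<1$ on $(0,s_\circ]$.

Set $H:=ah$ and
\[
Y:=af^2H',\qquad Z:=\frac{f^2H}{1-f^2}-a' .
\]
By \eqref{riccati},
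\[
Y=m^2f^2-(af')^2-\lambda a^2f^2(1-f^2),
\]
so $Y(0)=0$ by \eqref{expand}. Differentiating, and using \eqref{ode} and $a''\le0$, we find
\begin{align*}
Y'&=-\lambda f^2\big(a^2(1-f^2)\big)'=2\lambda af^2(1-f^2)\,Z,\\
Z'&=\frac{f^2H'}{1-f^2}+\frac{2af'^2}{(1-f^2)^2}-a''\ \ge\ \frac{Y}{a(1-f^2)} .
\end{align*}
Thus $(c_1Y')'\ge c_2Y$ with positive $C^1$ coefficients $c_1,c_2$ on $(0,s_\circ]$. Moreover $Y$ is not constant, because $Z\to-1$ as $s\to0$. By the strong maximum principle, $Y$ has no nonnegative maximum in $(0,s_\circ)$. By Hopf's lemma, a nonnegative maximum at $s_\circ$ would require $Y'(s_\circ)>0$; see \cite[Chapter 1]{PW} for both. But $Z(s_\circ)=-a'(s_\circ)\le0$. Hence $Y<0$ on $(0,s_\circ]$.

So $H'<0$. Since $H(s_\circ)=0$, we get $h\ge0$, and therefore $ah'=H'-a'h<0$. If $\partial\M$ is empty, extend $f$ evenly about $s_\circ$; then $h'$ is even too.
\end{proof}

\begin{remark}
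On a closed convex surface, Theorems \ref{thm:bif} and \ref{thm:att} do not need the reflection symmetry, which enters their proofs only here. Take for $f$ a positive minimizer on all of $\M$. Then $Y$ vanishes at both vortices, so again $H'<0$, and $h$ has a single zero $s_1$. Where $gh\ge0$ we have $h'<0$ as before. The set where $gh<0$, if nonempty, is an interval with endpoint $s_1$. On it, \eqref{riccati} shows that
\[
(af^2h')'=af^2\big((2\lambda f^2-g')h-2m^2g/a^2\big)
\]
has the sign of $h$. So $af^2h'$ stays below its negative value at $s_1$.
\end{remark}

\subsection{Hyperbolicity: One unstable direction for each zero}

\begin{lemma}\label{lem:id}\emph{\textbf{Quotient Identity.}}
Let $u$ and $f>0$ solve \eqref{ode}, and let $\xi:=(u/f)'$. Then
\begin{equation}\label{key}
\mathcal L_u\xi=P\xi,\qquad P:=-\frac{a''}{a}-3h'+(g^2+gh+3h^2).
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof}]
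The quotient $v:=u/f$ satisfies
\begin{equation}\label{quot}
v''+(g+2h)v'+\lambda f^2(v-v^3)=0 .
\end{equation}
Apply $\frac{\mathrm d}{\mathrm ds}-2h$, which annihilates $f^2$. The result is
\[
\xi''+g\xi'+\big(g'+2h'-2gh-4h^2+\lambda f^2-3\lambda u^2\big)\xi=0 .
\]
Now eliminate $\lambda f^2$ by \eqref{riccati} and use $g'=a''/a-g^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:hyp}}]
The eigenvalues of $\mathcal L_u$ are $\lambda-\Lambda_i(3\lambda u^2)$, $i\ge0$. So we must show that
\begin{equation}\label{gap}
\Lambda_{j-1}(3\lambda u^2)<\lambda<\Lambda_j(3\lambda u^2),
\end{equation}
where the first inequality is void for $j=0$. The second holds on every surface, because $\lambda=\Lambda_j(\lambda u^2)$ by \eqref{nodal}.

Let $j\ge1$ and let $\M$ be convex. Take $f$ from Lemma \ref{lem:mono}, and put $v=u/f$ and $\xi=v'$. Since $g^2+gh+3h^2\ge0$, we have $P>0$.

By \eqref{expand}, $v$ is bounded near $s=0$ and $af^2\xi=a(u'f-uf')\to0$. By \eqref{quot}, $(af^2\xi)'=-\lambda af^4(v-v^3)$. Hence $\xi=O(s^{2m+1})$ and $\xi'=O(s^{2m})$. The same holds at a second vortex.

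Let $z_1<\dots<z_j$ be the zeros of $u$ in $(0,s_*)$. They are simple, so $\xi(z_i)\ne0$. There are zeros $b_i$ of $\xi$ with
\[
0=b_0<z_1<b_1<\dots<z_j<b_j\le s_* .
\]
Indeed, Rolle's theorem gives $b_1,\dots,b_{j-1}$. If $\partial\M$ is empty, take $b_j=s_*$. Otherwise $f'(s_*)=0$ and \eqref{robin} give $vv'\le0$ at $s_*$, so $v'$ must vanish somewhere in $(z_j,s_*]$.

Let $\xi_i$ equal $\xi$ on $[b_{i-1},b_i]$ and zero elsewhere. Then $\xi_i\in X\setminus\{0\}$. Multiplying \eqref{key} by $a\xi_i$ and integrating by parts produces no boundary terms, and gives
\[
\|\xi_i\|^2+\int_0^{s_*}(3\lambda u^2-\lambda)\,\xi_i^2\,a\dd s=-\int_0^{s_*}P\,\xi_i^2\,a\dd s<0 .
\]
The supports of $\xi_1,\dots,\xi_j$ have disjoint interiors, so this quadratic form is negative definite on their $j$-dimensional span. The min-max principle yields the first inequality in \eqref{gap}.
\end{proof}

\subsection{Loss of hyperbolicity: Two spheres joined by a neck}

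We prove Theorem \ref{thm:cex}. On the unit sphere the eigenvalues of $-\Delta_m$ are $(m+i)(m+i+1)$, $i\ge0$, so exactly one of them is at most $\lambda$.

Let $\zeta_\epsilon$ be a smooth, even, positive function with $|\zeta_\epsilon'|\le1$ and $\zeta_\epsilon(x)=|x|$ for $|x|\ge\epsilon$, for instance a mollification of $|x|$. On $[0,2\pi]$ put
\[
a_\epsilon(s):=\begin{cases}\zeta_\epsilon(\sin s)&\text{if }|s-\pi|\le\pi/2,\\ |\sin s|&\text{otherwise,}\end{cases}
\qquad \tilde a_\epsilon(s):=\int_0^s\sqrt{1-a_\epsilon'(\sigma)^2}\dd\sigma .
\]
Since $|a_\epsilon'|<1$ on $(0,2\pi)$, for small $\epsilon$ this defines a smooth closed surface $\M_\epsilon$, symmetric about $s=\pi$. Unless stated otherwise we work on its half $[0,\pi]$. On each compact subinterval of $[0,\pi)$ we have $a_\epsilon=\sin s$ for small $\epsilon$.

\emph{Step 1: limits of eigenfunctions.} Let $\epsilon\to0$ along a sequence. Suppose that $q_\epsilon\ge0$ converges to some $q\in C[0,\pi]$, locally uniformly on $(0,\pi)$. Let $y_\epsilon$ be Neumann eigenfunctions of $-\Delta_m+q_\epsilon$ with eigenvalues at most $\lambda$, normalized in $L^2(a_\epsilon\dd s)$. Then $m\sup y_\epsilon^2\le\|y_\epsilon\|^2\le\lambda$. By the differential equation, a subsequence converges in $C^2_{\mathrm{loc}}(0,\pi)$, and $L^2$ inner products converge by dominated convergence. The limit is bounded and normalized. By (b), it is an eigenfunction of $-\Delta_m+q$ on the unit sphere, with eigenvalue at most $\lambda$.

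\emph{Step 2: $\lambda_1<\lambda<\lambda_2$ for small $\epsilon$.} A small multiple of a cutoff of $\sin^ms$ gives a function $y\in C_c^\infty(0,\pi)$ with $E(y)<0$ on the sphere. It has the same energy on the half of $\M_\epsilon$ for small $\epsilon$. So the first Dirichlet eigenvalue $\lambda_1$ of the half is less than $\lambda$.

Suppose that $\lambda_2\le\lambda$ along a sequence $\epsilon\to0$. Apply Step 1 with $q_\epsilon=0$ to the first two Neumann eigenfunctions. We obtain two orthonormal eigenfunctions on the sphere with eigenvalues at most $\lambda$, which is impossible.

\emph{Step 3: the odd equilibrium is stable.} By Theorem \ref{thm:bif}(ii) with $j=0$, the Dirichlet problem on the half has a unique positive equilibrium for each parameter above $\lambda_1$, and these form a smooth curve. Odd reflection turns it into the curve in $\mathcal C_1$ that bifurcates from $(\lambda_1,0)$ on $\M_\epsilon$. Let $u_\epsilon$ be its member at $\lambda$. By uniqueness, $u_\epsilon$ minimizes the energy of the Dirichlet problem, so
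\[
\frac\lambda4\int_0^\pi u_\epsilon^4\,a_\epsilon\dd s=-E(u_\epsilon)\ge-E(y)>0 .
\]
Since $0<u_\epsilon<1$, every sequence $\epsilon\to0$ has a subsequence along which $u_\epsilon$ converges in $C^2_{\mathrm{loc}}(0,\pi)$ to a positive equilibrium $u$ on the sphere. By \eqref{gap}, $\Lambda_0(3\lambda u^2)>\lambda$ there. On $\M_\epsilon$ the principal eigenfunction for the even potential $3\lambda u_\epsilon^2$ is even, so it satisfies the Neumann condition at $s=\pi$. Step 1 therefore shows that
\begin{equation}\label{stable}
\Lambda_0(3\lambda u_\epsilon^2)>\lambda\quad\text{on $\M_\epsilon$, for all small $\epsilon$.}
\end{equation}
This proves (i).

\emph{Step 4: conclusion.} Fix such an $\epsilon$ and work on all of $\M_\epsilon$. Along the odd curve, the largest eigenvalue of the linearization tends to $\lambda_1-\lambda_0>0$ at the bifurcation point, and it is negative at $\lambda$ by \eqref{stable}. It vanishes in between, which proves (ii).

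Finally, by \eqref{stable} and Lemma \ref{lem:hyp}, both $u_\epsilon$ and $u_0^+$ are strict local minimizers of $E$. So no heteroclinic orbit leaves either of them. By Lemma \ref{lem:conn} with $k=1$, the four equilibria $\pm u_\epsilon$ and $u_0^\pm$ cannot be the only nontrivial ones. Further equilibria come in pairs, which proves (iii). \qed

\end{document}
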